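# The Minimax Cost of Delay and Scale in Zero-Sum Multi-agent Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to logarithmic factors, how long $n$ agents must play an unknown zero-sum polymatrix game before their strategies form an $\epsilon$-Nash equilibrium, when payoff vectors arrive up to $\gamma$ rounds late. Write $k=\gamma+1$. If every payoff vector is delivered, the minimax time is
$$\min\Big\{\frac k\epsilon,\;\; n^{1/3}\Big(\frac k\epsilon\Big)^{2/3}+k\sqrt{\frac n\epsilon}\Big\}.$$
If stale vectors may displace fresh ones, it is $k\min\{\epsilon^{-1},\,n^{1/3}\epsilon^{-2/3}\}$. The lower bounds hold on a path graph against all randomized algorithms, even fully coordinated ones. The upper bounds hold on every graph. For $n\ge1/\epsilon$, decentralized optimistic multiplicative weights, with each iterate held for $k$ rounds, is therefore optimal. For smaller $n$, agents that pool their feedback are polynomially faster, and their cost grows sublinearly with the delay over a polynomial range of delays.

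**Keywords:** zero-sum polymatrix game, delayed feedback, minimax complexity, last-iterate convergence, sample reuse

## 1 Introduction

Agents in a networked game often learn from one source: the expected payoff of each of their actions against their neighbors' current play. In large systems this feedback comes late. Two questions then govern how useful learning can be. How does the time to equilibrium grow with the number of agents, and how does it grow with the delay?

Ao, Cen and Chi (2022) studied both questions for zero-sum polymatrix games. Without delay, their entropy-regularized optimistic multiplicative weights update (OMWU) reaches an $\epsilon$-Nash equilibrium (NE) in $\widetilde O(1/\epsilon)$ rounds, with only logarithmic dependence on $n$. A constant delay $\gamma$ costs a factor $(\gamma+1)^2$ in their analysis, and permuted feedback costs more. They asked whether these dependencies can be tightened.

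Later work has made the answer harder to guess. Regret-based methods now converge at rate $(\gamma+1)/T$, and their regret is optimal (Esposito et al., 2026). Yet with two players and no delay, $\widetilde O(\epsilon^{-2/3})$ payoff evaluations suffice (Karmarkar, O'Carroll and Sidford, 2026), so optimal regret does not imply optimal convergence. Neither line of work says how much time the multi-agent problem itself requires.

### 1.1 Our contributions

We find this time as a joint function of $n$, $\gamma$ and $\epsilon$. Table 1 summarizes the result.

| Type of delay | Ao et al. (2022) | Minimax time, $n\le1/\epsilon$ | Minimax time, $n\ge1/\epsilon$ |
|---|---|---|---|
| none | $\epsilon^{-1}$ | $n^{1/3}\epsilon^{-2/3}$ | $\epsilon^{-1}$ |
| lossless | $k^2\epsilon^{-1}$ (constant delay) | $n^{1/3}(k/\epsilon)^{2/3}+k\sqrt{n/\epsilon}$ | $k\epsilon^{-1}$ |
| lossy | $nk^{5/2}\epsilon^{-3}$ (permuted only) | $k\,n^{1/3}\epsilon^{-2/3}$ | $k\epsilon^{-1}$ |

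*Table 1: Rounds needed for an $\epsilon$-NE, with $k=\gamma+1$ and $d_{\max}\|A\|_\infty\le1$. Logarithms are omitted. Each entry of the last two columns is both an upper and a lower bound.*

- *A faster algorithm below the threshold $n=1/\epsilon$.* We give an algorithm that beats the $1/\epsilon$ rate in multi-agent games. It uses the rounds spent waiting for feedback to read sampled columns of the payoff matrix, and it reuses them throughout the run. It needs a mediator that pools the agents' feedback.
- *Matching lower bounds for all algorithms.* We construct games on a path whose parts can only be learned one after another, although all agents receive feedback simultaneously. They show that every term in Table 1 is necessary, with or without a mediator.

### 1.2 Further related works

**Learning in games with delays.** Cai et al. (2016) developed the equilibrium theory of zero-sum polymatrix games. Fujimoto, Abe and Ariu (2025) obtained social regret $O((\gamma+1)^2)$ under a fixed delay. Esposito et al. (2026) obtained the optimal order $\gamma+1$ under arbitrary bounded delays, and extended it to many players with polynomial dependence on $n$. The matching regret lower bound, which they credit to Zhuang et al., constrains the average of all past play. It does not constrain the last iterate.

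**Query complexity of matrix games.** For two players without delay, the $\widetilde O(\epsilon^{-2/3})$ bound is due to Karmarkar, O'Carroll and Sidford (2026). Kornowski and Shamir (2024, revised 2026) matched it for deterministic algorithms, and Wu and Fang (2026) give randomized lower bounds in the same sequential model. We claim no novelty for the case $n=2$, $\gamma=0$.

**Borrowed techniques.** Regularizing toward many past iterates to control movement is the idea of the prox multi-point method of Karmarkar et al. Our inner loop builds on variance reduction for matrix games (Carmon et al., 2019). Jin et al. (2025) showed that samples can be reused when the outer iterates are nearly independent of them. We obtain exact independence by random rounding, as in replicable learning (Impagliazzo et al., 2022). Hidden chains go back to Nemirovski (1994), and Lemma 5 is the Gaussian conditioning argument used by Simchowitz, El Alaoui and Recht (2018). Recovering payoffs from mixed play by linearity appears in Cai et al. (2025).

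### 1.3 Notation and paper organization

Functions of vectors act entrywise, and $|p|$ is the sum of the entries of $p$. For positive vectors, let
$$\mathsf{KL}(p\|q)=\langle p,\log(p/q)\rangle-|p|+|q|,\qquad \mathsf H^2(p,q)=\|\sqrt p-\sqrt q\|_2^2,$$
and $\mathsf J(p,q)=\mathsf{KL}(p\|q)+\mathsf{KL}(q\|p)$. We use the standard bounds
$$\mathsf H^2(p,q)\le\mathsf{KL}(p\|q),\qquad \|p-q\|_1^2\le2(|p|+|q|)\,\mathsf H^2(p,q).\tag{1}$$
The notation $\widetilde O,\widetilde\Omega$ hides powers of $\log(nmk/\epsilon)$, where $m$ bounds the number of actions.

Section 2 sets up the model. Sections 3 and 4 state the upper and lower bounds, and Section 5 concludes. All proofs are in the appendix.

## 2 Preliminaries

**Zero-sum polymatrix games.** There are $n\ge2$ players on a graph of maximum degree $d_{\max}$. Player $i$ has an action set $S_i$ of size at most $m$, where $m\ge2$. The block matrix $A=(A_{ij})$ vanishes unless $i$ and $j$ are adjacent, and $A_i$ is its $i$-th block row. At a profile $\pi\in\Delta=\prod_i\Delta(S_i)$, player $i$ has payoff vector $A_i\pi$. The game is zero-sum if $\pi^\top A\pi=0$ on $\Delta$.

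Let $\|\cdot\|_\infty$ denote the largest absolute entry. We normalize $d_{\max}\|A\|_\infty\le1$. For other scalings, replace $\epsilon$ by $\epsilon/(d_{\max}\|A\|_\infty)$.

**Nash equilibrium.** A profile is an $\epsilon$-NE if
$$\texttt{NE-Gap}(\pi)=\max_i\Big[\max_{a\in S_i}(A_i\pi)_a-\pi_i^\top A_i\pi\Big]\le\epsilon .$$
The gap is computable from $\pi$ and $A\pi$. It is $3$-Lipschitz in the norm $\max_i\|\pi_i\|_1$.

**Delayed feedback.** In round $t=0,1,\dots$ the agents play $\pi^{(t)}$. The bound $\gamma$ is known, and feedback is exact.

**Definition 1 (Delay models).** Delays are *lossless* if every vector $A_i\pi^{(t)}$ reaches agent $i$, with its time stamp, by the end of round $t+\gamma$. Constant delay is a special case. Delays are *lossy* if at the end of round $t$ agent $i$ receives only $A_i\pi^{(t-\gamma_i^{(t)})}$, for an adversarial $0\le\gamma_i^{(t)}\le\min\{\gamma,t\}$.

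An *algorithm* chooses $\pi^{(t)}$ as a randomized function of all feedback received so far. It is *uncoupled* if each agent uses only its own feedback.

**Batches.** A *query* $\pi$ returns $A\pi$. A *batch of width $k$* is a set of $k$ queries chosen together.

**Lemma 1 (Rounds and batches).** *Let $k=\gamma+1$.*

1. *A batch of width $k$ takes at most $2k$ rounds under lossless delays. A single query takes at most $k$ rounds under lossy delays.*
2. *Under constant delay, $\pi^{(T)}$ is the output of an algorithm with $\lfloor T/k\rfloor$ batches of width $k$. Under suitable lossy delays, it is the output of an algorithm with $\lceil T/k\rceil$ single queries.*

All our bounds are expressed through
$$\mathsf R(k)=\min\Big\{\frac1\epsilon,\;\sqrt{\frac n\epsilon}+\Big(\frac nk\Big)^{1/3}\epsilon^{-2/3}\Big\}.$$

## 3 Performance guarantees of proximal play with reused samples

### 3.1 Algorithm design

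When $n\epsilon$ exceeds a small constant, we run OMWU. The method below handles the remaining case.

**Removing the simplex constraints.** Let $o$ be the uniform profile. Put $(\Pi q)_i=q_i-|q_i|o_i$ and $\bar A=\Pi^\top A\Pi$. Give each player one extra coordinate $\lambda_i$, which together with $S_i$ forms *block* $i$, and pad $\bar A$ with zeros. For a vector $z$, let $\mathsf m_i=\sum_{a\in S_i}z(a)$ and define
$$F(z)_a=(Ao+\bar Az)_a+11-\lambda_i-20(\mathsf m_i-1)\quad(a\in S_i),\qquad F(z)_{\lambda_i}=\mathsf m_i-1 .$$
Thus $F(z)=b+Bz$, where $B=\bar A+B_0$ and $B_0$ is known and block diagonal. We use three facts.

- Expanding $\pi^\top A\pi=0$ around $o$ shows that $\bar A$ is skew-symmetric. Hence $q^\top Bq=-20\sum_i\mathsf m_i(q)^2\le0$.
- The numbers $\|\bar A_{ij}\|_\infty$ have row and column sums at most $4$. Those of $B$ have sums at most $24$.
- Once $Ao$ is known, any product $Bz$ costs one query, at $o$ plus a small multiple of $\Pi z$.

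Let $\mathrm{prox}_\theta(c)$ be the positive solution $w$ of $\log w=\log c+\theta F(w)$. Let $z^{(0)}$ have uniform strategies and all $\lambda_i=1$. Our target is $u=\mathrm{prox}_{1/\tau}(z^{(0)})$, with $\tau=\epsilon/(31+\log m)$.

**An outer loop with long memory.** Set $Q=nm/\tau$ and
$$J=\Big\lceil\sqrt{n/\tau}+(n/k)^{1/3}\tau^{-2/3}\Big\rceil+1,\quad \rho=1-\frac1J,\quad \kappa_j=\frac{\rho^j}{j(j+1)},\quad \eta=\frac{\log J}{(J-1)\tau}.$$
Then $\sum_{j\ge1}\kappa_j=1-\eta\tau$. With $z^{(t)}=z^{(0)}$ for $t<0$, step $t$ follows the path
$$\log c^{(t)}=\eta\tau\log z^{(0)}+\sum_{j\ge1}\kappa_j\log z^{(t-j)},\qquad w^{(t)}(s)=\mathrm{prox}_{s\eta}\big((z^{(t-1)})^{1-s}(c^{(t)})^s\big)\tag{2}$$
for $s\in[0,1]$. Put $z^{(t)}(0)=z^{(t-1)}$. For $s>0$, obtain $z^{(t)}(s)$ by rounding $\log w^{(t)}(s)$ down to the grid $Q^{-10}(\mathbb Z+\omega_t)$, where $\omega_t$ is uniform on $[0,1]$. Finally, $z^{(t)}=z^{(t)}(1)$.

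**Reusable samples.** A *slot* holds independent unit exponentials: $E_a$ for each coordinate and $E_i^0$ for each block. Its *sample from $c$* takes, in each block $i$, the coordinate minimizing $E_a/c(a)$, provided that this minimum is below $E_i^0$. Coordinate $a$ of block $i$ is thus chosen with probability $c(a)/(1+|c_i|)$. The slots never change, so similar vectors $c$ give mostly the same samples.

**Algorithm 1.** Draw $\widetilde O(\eta^2)$ slots. For $t=1,\dots,T_0:=J\lceil10\log Q\rceil$, call $\mathrm{Advance}(0,1)$. Output the normalized strategies of $z^{(T_0)}$. The routine $\mathrm{Advance}(s,s')$ is as follows.

1. Sample from $z^{(t)}(s)$ in every slot. Query the sampled columns of $\bar A$ that have not been read before.
2. Run the solver of Lemma 3 for $w^{(t)}(s')$, with reference $z^{(t)}(s)$ and accuracy $Q^{-22}$. Do this $\lceil12\log_2Q\rceil$ times, on disjoint sets of slots.
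3. If some run returns, round its answer to get $z^{(t)}(s')$. Otherwise call $\mathrm{Advance}$ on the two halves of $[s,s']$, in order.

The long memory in (2) keeps the total mass ever visited at $\widetilde O(n)$, so few columns are read. The solver tolerates a mass of nearly $1/\eta$ appearing on unsampled actions, so few calls are made.

### 3.2 Performance guarantees under lossless and lossy delays

**Theorem 1 (Upper bound).** *For all $k\ge1$ and $\epsilon\in(0,1/2]$, there is an algorithm with $\widetilde O(\mathsf R(k))$ batches of width $k$ that finds an $\epsilon$-NE of every zero-sum polymatrix game with probability at least $2/3$. Hence, with $k=\gamma+1$, an $\epsilon$-NE is played after $\widetilde O(k\,\mathsf R(k))$ rounds under lossless delays, and after $\widetilde O(k\,\mathsf R(1))$ rounds under lossy delays.*

The guarantee extends to every round of actual play.

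**Corollary 1 (Last-iterate convergence).** *For each delay model and each $\delta\in(0,1)$ there is an algorithm such that, with probability $1-\delta$, for all $t\ge1$,*
$$\texttt{NE-Gap}(\pi^{(t)})\lesssim\begin{cases}\min\{k/t,\;\sqrt n\,k/t^{3/2}+nk^2/t^2\}&\text{(lossless)},\\[2pt] \min\{k/t,\;\sqrt n\,(k/t)^{3/2}\}&\text{(lossy)},\end{cases}$$
*up to powers of $\log(nmt/\delta)$.*

Two features of these bounds are worth noting.

- *Sublinear cost of delay.* For $k\le(n\epsilon)^{-1/2}$, the lossless time grows like $k^{2/3}$.
- *Communication.* The bounds are unchanged if messages to and from the mediator take $O(k)$ rounds. For $n\ge1/\epsilon$ the method is uncoupled.

**Remark 1.** For $n=2$, exact arithmetic allows the mediator to be removed. Each player first plays two random strategies. If player 1's payoff vector does not change, then almost surely all columns of $A_{12}$ agree, and a best response by player 1 gives an exact equilibrium. The case of player 2 is symmetric. Otherwise each player can transmit any $s\in[0,1]$ by mixing its two strategies in proportion $s$. One real number encodes a whole batch, so player 1 can act as the mediator at constant overhead.

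## 4 Minimax lower bounds

**Theorem 2 (Lower bound).** *There are absolute constants $\epsilon_0,c,C>0$ such that the following holds for all $n\ge2$, $k\ge1$ and $\epsilon\le\epsilon_0$. Take any randomized algorithm with at most*
$$c\,\mathsf R(k)\big/\log^{1/3}(k/\epsilon)$$
*batches of width $k$. There is an $n$-player zero-sum polymatrix game on a path, with at most $(k/\epsilon)^C$ actions per player, on which it fails to find an $\epsilon$-NE with probability greater than $1/2$. Hence $\widetilde\Omega(k\,\mathsf R(k))$ rounds are necessary under constant delay $\gamma=k-1$, and $\widetilde\Omega(k\,\mathsf R(1))$ rounds under lossy delays.*

Theorems 1 and 2 together establish Table 1. They have the following consequences.

- *Optimality of gradient play in large networks.* For $n\ge1/\epsilon$, randomization, coordination and probing while waiting save at most logarithmic factors over OMWU with each iterate held for $k$ rounds.
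- *The price of more players.* A rate $\epsilon^{-2/3}$ independent of $n$ is impossible, even without delay. The factor $n^{1/3}$ is necessary.
- *The price of lost feedback.* For $n\le1/\epsilon$, lossy delays are more expensive than lossless ones by a factor $\min\{k^{1/3},(n\epsilon)^{-1/6}\}$.

The main obstacle in the proof is that all edges can be probed at once, so hard games placed side by side are solved in parallel. We therefore hide each part of the game behind the solution of a random linear system in the previous part. The link between parts must pass a signal with gain exactly one, since otherwise errors would grow exponentially along the path.

## 5 Conclusion

We have found the minimax time to equilibrium in zero-sum polymatrix games, up to logarithms, in the number of players, the delay and the accuracy. Our faster algorithm relies on exact feedback and, for $3\le n\ll1/\epsilon$, on a mediator. Several questions remain open.

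- Can uncoupled dynamics attain Table 1 for all $n$, or at finite precision?
- Our hard instances are paths. How much easier are dense graphs with the same value of $d_{\max}\|A\|_\infty$?

## A Proof for the upper bound (Section 3)

We first record three lemmas, proved in Appendix C. Let $\mathcal M$ be the set of positive $z$ with $\mathsf m_i\le2$ and $\lambda_i\le21$ for all $i$. It is closed under weighted geometric means and under rounding down.

**Lemma 2.** *(a) The map $\mathrm{prox}_\theta$ is well defined for $\theta\ge0$. (b) If $c\in\mathcal M$, every block of $\mathrm{prox}_\theta(c)$ has mass at most $44$, and $\mathrm{prox}_\theta(c)\in\mathcal M$ when $\theta\ge1$. (c) If $z>0$ and $\|z-u\|_1\le\tau$, the normalized strategies of $z$ form an $\epsilon$-NE.*

**Lemma 3 (Inner solver).** *Let $\eta\ge1$, $0\le\theta\le\eta$, and $\log w^\star=v+\theta Bw^\star$ with $v$ known. Let $c>0$ be a known reference, and suppose all blocks of $c$ and $w^\star$ have mass at most $44$. Fix $\zeta\in(0,1/2)$ and put $\ell=\log(n\eta/\zeta)$. There is a procedure that uses $O(\eta^2\ell^3)$ independent samples from $c$, the sampled columns of $\bar A$, and $O(\ell)$ further queries, such that:*

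1. *any vector it returns is within $\zeta$ of $\log w^\star$ in $\ell_\infty$;*
2. *if $\mathsf{KL}(w^\star\|c)\le\delta:=c_1/(\eta\ell)$, it returns with probability at least $1/2$.*

*Here $c_1>0$ is an absolute constant.*

**Lemma 4.** *For a real sequence $f$ on a finite integer interval $I$,*
$$\max_{t\in I}f_t^2\le\frac2{|I|}\sum_{t\in I}f_t^2+4\lceil\log_2|I|\rceil\sum_{s<t\in I}\frac{(f_t-f_s)^2}{(t-s)(t-s+1)} .$$

### A.1 Proof of Theorem 1

The statements about rounds follow from Lemma 1, so we count batches.

Let $c_0$ be a small absolute constant. If $n\epsilon>c_0$, then $\mathsf R(k)=\Theta(1/\epsilon)$, and we use Theorem 1 of Ao et al. (2022). In our normalization it gives the following for $\tau\le1$. OMWU with learning rate $1/4$ makes one query per iteration, and its $T$-th extrapolated iterate has gap at most
$$\tau\log m+(4+2/\tau)(1-\tau/4)^{T-1}n\log m .$$
So $\widetilde O(1/\epsilon)$ queries suffice.

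Now let $n\epsilon\le c_0$. Then $Q$ is large, $1\le\eta\le Q$ and $T_0\le Q^2$. Steps 1–3 concern the exact sequence defined by (2), which does not depend on the slots. By Lemma 2(b), $u$ and all $z^{(t)}$ lie in $\mathcal M$, and all points $w^{(t)}(s)$ have block masses at most $44$. Their total mass is at most $Q$. Rounding down the second argument of a divergence $\mathsf{KL}(p\|\cdot)$ therefore increases it by at most $Q^{-10}|p|\le Q^{-9}$.

**Step 1: bounding the error and the movement.** Write $w=w^{(t)}(1)$ and $D_t=\mathsf{KL}(u\|z^{(t)})$, so that $D_0=O(n\log m)$. Subtracting the equations defining $w$ and $u$ gives
$$\log w-\sum_j\kappa_j\log z^{(t-j)}-\eta\tau\log u=\eta B(w-u).$$
Pair this with $w-u$. The right side becomes nonpositive. On the left, $\langle\log y,w-u\rangle$ equals $\mathsf{KL}(u\|y)-\mathsf{KL}(w\|y)$ plus a term independent of $y$, and the coefficients sum to zero. Hence
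$$D_t+\sum_j\kappa_j\mathsf{KL}\big(w^{(t)}(1)\,\|\,z^{(t-j)}\big)\le\sum_j\kappa_jD_{t-j}+Q^{-9}.\tag{3}$$
Since $\sum_j\kappa_j\rho^{-j}=1$, induction gives $D_t\le\rho^tD_0+tQ^{-9}$. Thus $D_{T_0}\le2Q^{-7}$. By (1) and Lemma 2(c), $z^{(T_0)}$ yields an $\epsilon$-NE.

Summing (3) over $t$ and using $\sum_jj\kappa_j\le\log J$ gives
$$\sum_{t\le T_0}\sum_j\kappa_j\mathsf{KL}\big(w^{(t)}(1)\,\|\,z^{(t-j)}\big)\le D_0\log J+1=\widetilde O(n).\tag{4}$$

**Step 2: the path within one step.** Put $\psi_t(s)=\mathsf{KL}(w^{(t)}(s)\|z^{(t-1)})$. As $\kappa_1\ge1/4$, (4) gives $\sum_t\psi_t(1)=\widetilde O(n)$.

The path satisfies $\log(w/z^{(t-1)})=sG(w)$, where $G(w)=\log(c^{(t)}/z^{(t-1)})+\eta F(w)$. Take $s<s'$ with path points $w,w'$, and let $X=\langle G(w),w'-w\rangle$. Since $\langle G(w'),w'-w\rangle\le X$,
$$0\le\mathsf J(w',w)\le(s'-s)X,\qquad\psi_t(s')-\psi_t(s)-\mathsf{KL}(w'\|w)=sX .$$
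By induction on (2), $\|\log z^{(t)}\|_\infty\le Q^4$, so $0\le X\le6Q^5$. We conclude that
$$\mathsf{KL}(w'\|w)\le\min\big\{\psi_t(s')-\psi_t(s),\;6Q^5(s'-s)\big\}.\tag{5}$$

Take $\zeta=Q^{-22}$ in Lemma 3, so that $\delta\ge Q^{-2}$, and let $h=\lceil8\log_2Q\rceil$. Call a dyadic interval $[s,s']$ *easy* if $\mathsf{KL}(w^{(t)}(s')\|z^{(t)}(s))\le\delta$. By (5), all intervals of depth $h$ are easy. At each smaller depth, at most $2\psi_t(1)/\delta$ intervals are not easy.

**Step 3: bounding the visited mass.** Let $\mu$ be the entrywise maximum of $z^{(t)}(s)$ over $t\le T_0$ and $s\in2^{-h}\mathbb Z\cap[0,1]$. We claim that $|\mu|=\widetilde O(n)$.

Split $\{0,\dots,T_0\}$ into $O(\log Q)$ windows of length at most $J$. For $j\le J$ we have $1/(j(j+1))\le4\kappa_j$. Also,
$$\mathsf H^2(z^{(t)},z^{(t-j)})\le2\,\mathsf{KL}(w^{(t)}(1)\|z^{(t-j)})+Q^{-9}.$$
In each window, apply Lemma 4 to $f_t=\sqrt{z^{(t)}(a)}$ and sum over $a$. With (4), this gives $|\max_tz^{(t)}|=\widetilde O(n)$.

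Each dyadic $s$ is reached from $0$ by at most $h+1$ dyadic intervals. By Cauchy–Schwarz, (1) and (5),
$$\sum_a\max_s\Big(\sqrt{w^{(t)}(s)(a)}-\sqrt{z^{(t-1)}(a)}\Big)^2\le(h+1)^2\psi_t(1).$$
Therefore $|\mu|\le2|\max_tz^{(t)}|+2(h+1)^2\sum_t\psi_t(1)=\widetilde O(n)$.

**Step 4: the algorithm follows the exact sequence.** The points $w^{(t)}(s)$ are independent of $\omega_t$. By a union bound, except with probability $4/Q$, no coordinate of any $\log w^{(t)}(s)$, with $s>0$ dyadic of depth at most $h$, lies within $\zeta$ of the grid. On this event, every answer of the solver rounds to exactly $z^{(t)}(s)$.

Condition on the shifts $\omega_t$. The exact references are now fixed, so the slots provide independent samples from each of them. For an easy interval with exact inputs, all runs of the solver fail with probability at most $Q^{-12}$. There are at most $4Q^{10}$ intervals. So, except with probability $4/Q^2$, the solver succeeds on every easy interval. By induction along the execution, the algorithm then computes the exact sequence, and it splits only intervals that are not easy.

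**Step 5: counting batches.** By Step 2, the number of calls to Advance is at most
$$T_0+4h\sum_t\psi_t(1)/\delta=\widetilde O(J+n\eta).$$
A slot can select coordinate $a$ of block $i$ only if $E_a\le\mu(a)E_i^0$, which has probability at most $\mu(a)$. By Step 3 and Markov's inequality, with probability $0.9$ only $\widetilde O(n\eta^2)$ distinct columns are ever read.

Each call reads its new columns $k$ at a time and makes $\widetilde O(1)$ other queries. The total number of batches is
$$\widetilde O\big(J+n\eta+n\eta^2/k\big).$$
Since $\eta\le\min\{(n\tau)^{-1/2},(k/(n\tau))^{1/3}\}\log J$, this is $\widetilde O(\mathsf R(k))$. The algorithm stops if it exceeds this budget. ∎

### A.2 Proof of Corollary 1

Work in phases $j=1,2,\dots$, with $\epsilon_j=2^{-j}$. Phase $j$ starts from a profile $\hat\pi$ of gap $O(\epsilon_j)$ and queries it. It then runs the algorithm of Theorem 1 with accuracy $\epsilon_j$, playing $(1-\epsilon_j)\hat\pi+\epsilon_j\pi$ in place of each query $\pi$. The answer $A\pi$ is recovered by linearity, and every played profile has gap $O(\epsilon_j)$.

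One more query checks the output, and the run is repeated until the check succeeds. With probability $1-\delta$, every phase $j$ needs $O(\log(2j/\delta))$ repetitions. Summing the geometrically growing phase lengths and solving for $\epsilon_j$ gives the claim. ∎

## B Proof for the lower bound (Section 4)

We use two tools, proved in Appendix C. A *right query* to a matrix $C$ returns $Cq$. A *left query* returns $C^*y$, the product with the adjoint.

**Lemma 5 (Fresh noise).** *Let $Z$ have independent standard Gaussian entries, independent of $S$. Exact queries to $S+\sigma Z$ can be simulated, with the same batches, as follows. Orthonormalize the right queries in order, and likewise the left queries. For the resulting unit vectors, receive $Sq+\sigma g$ or $S^\top y+\sigma g$, with a fresh standard Gaussian vector $g$ each time.*

**Lemma 6 (A sequential linear system).** *Let $H\ge2$ be an integer, $N=400kH$ and $\rho=\sqrt{1-1/H}$. Let $U$ be an $N\times N$ Haar unitary and $u=(I-\rho U)^{-1}e_1$. Then $H/2\le\|u\|_2^2\le3H/2$ with probability at least $0.92$. Suppose an algorithm makes $R_0\le H$ batches, each of at most $k$ right and $k$ left queries to $U$. If $V$ is the span of its right queries, then $\mathbb E\|P_Vu\|_2^2\le2R_0$.*

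Adding idle players cannot help an algorithm, so we assume $n\le1/\epsilon$. In this appendix $Q=k/\epsilon^2$, which is large when $\epsilon_0$ is small.

### B.1 Chains of hidden stages

A *stage* is a random matrix $C$ with a distinguished *source* column, together with a random *link* vector $\beta$, indexed by the rows and with entries in $[0,1]$. It represents the constraints $Cx-\beta s'\le0$, where $s'$ is the mass on the next stage's source.

Call the stage *$R_0$-opaque* if it has a rule for choosing a *closing batch* $\varsigma\in\{1,\dots,R_0\}$ with the properties below. The rule may use the stage's randomness and the queries up to and including the current batch. For every algorithm making at most $k$ right and $k$ left queries to $C$ per batch, all of Euclidean norm at most one, we require
$$\Pr(\varsigma=R_0)\ge0.9,\qquad\mathbb E\sum_{y}\langle y,\beta\rangle^2\le Q^{-4}.\tag{6}$$
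The sum runs over the left queries in batches strictly before $\varsigma$.

**The game.** Take the path $X_1,Y_1,X_2,Y_2,\dots,X_P,Y_P$. Draw $J$ independent stages and assign them, in order, to the pairs $(X_i,Y_i)$. Add a stage $J+1$, consisting of a source only, to the last pair.

The owners $X_i$ and $Y_i$ of stage $p$ receive $M'$ copies of its columns and rows, respectively, as actions. Only copy $\ell_p$ is used. Here $\ell_1=1$, and the other $\ell_p$ are independent and uniform.

Let $s_p$ be the mass on the source in copy $\ell_p$. The used rows of stage $p$ pay their owner $C_px-\beta_ps_{p+1}$. One further row of $Y_1$ pays $s^*-s_1$, for a constant $s^*$. All other rows pay zero, and the $X$-players pay these amounts. Call the resulting matrix $S$. The actual game adds independent $N(0,\sigma^2)$ noise, with $\sigma=1/Q$, to every entry on every edge. It is pairwise zero-sum.

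Let $v_i\ge0$ be the largest payoff of a row of $Y_i$ under $S$. Suppose some profile $x^*$ of the $X$-players satisfies $Sx^*\le0$. Utilities sum to zero, so the players' gaps sum to the total of their best-response payoffs. Letting the $X$-players deviate to $x^*$ shows that the noiseless game satisfies
$$2P\cdot\texttt{NE-Gap}\ge\sum_iv_i.\tag{7}$$

All our games have $\mathrm{poly}(Q)$ actions. So with probability $1-o(1)$ every noise entry is at most $\epsilon/4$ in absolute value, and the noise changes the gap by at most $\epsilon$. If the entries of $S$ lie in $[-1,1]$, dividing the game by $4$ gives our normalization. It therefore suffices to force a noiseless gap larger than $5\epsilon$.

**Lemma 7.** *Suppose the stage is $R_0$-opaque, $J,R_0\le Q$, and both its size and $\mathbb E\|C\|_F^2$ are polynomial in $Q$. Let $M'$ be a large enough power of $Q$. Then any algorithm with at most $JR_0/2$ batches of width $k$ outputs a profile with $s_{J+1}\le1/Q$ with probability at least $3/4$.*

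*Proof.* Apply Lemma 5 on every edge. In each batch, each player now submits at most $k$ unit vectors, and the answers carry fresh noise of level $\sigma$.

Define a hybrid oracle with a *current stage* $p$, initially $1$. It answers using only the row $s^*-s_1$, the matrices $C_1,\dots,C_p$ and the links $\beta_1,\dots,\beta_{p-1}$. It applies the closing rule to the queries restricted to copy $\ell_p$. In the closing batch it also includes $\beta_p$, and afterwards the current stage becomes $p+1$.

While stage $p$ is current, all later stages and their indices $\ell_{p'}$ are independent of the queries. Condition on the earlier stages, on $\ell_p$, and on the history when stage $p$ becomes current. Until it closes, the algorithm sees stage $p$ only through queries to $C_p$, so (6) applies.

We now bound the signal that the hybrid omits. The link $\beta_p$ contributes $\langle y,\beta_p\rangle^2$ on left queries before closing. Every other omitted term involves the query only through its restriction to a copy $\ell_{p'}$ with $p'>p$. That restriction has expected squared norm at most $1/M'$. By the chain rule for Gaussian observations, the divergence between the hybrid and real laws, jointly with the hidden data, is
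$$O(\sigma^{-2})\big(JQ^{-4}+\mathrm{poly}(Q)/M'\big)=o(1).$$

In the hybrid, each stage closes early with conditional probability at most $0.1$. By Markov's inequality, with probability $0.8$ more than $J/2$ stages last $R_0$ batches. Stage $J$ then remains unclosed when the algorithm stops. On that event the output is independent of $\ell_{J+1}$, so $s_{J+1}$ has mean at most $1/M'$. Markov's and Pinsker's inequalities finish the proof. ∎

### B.2 Proof of Theorem 2

**Step 1: the term $\sqrt{n/\epsilon}$.** Take $C=[1]$ and $\beta=1$, so the constraint is $s_p\le s_{p+1}$. This stage is $1$-opaque. Put
$$P=\min\{\lfloor n/2\rfloor,\lfloor1/(100\epsilon)\rfloor\},\qquad L=\lfloor(100P\epsilon)^{-1/2}\rfloor,\qquad s^*=\frac1{L+1},$$
and give each pair $L$ stages. Placing mass $s^*$ on every source satisfies all constraints.

Adding the constraints along the chain gives $s^*-s_{J+1}\le(L+1)\sum_iv_i$. If $s_{J+1}\le1/Q$, then (7) gives a gap of at least $1/(4P(L+1)^2)>5\epsilon$. By Lemma 7, more than $PL/2=\Omega(\sqrt{n/\epsilon})$ batches are needed.

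**Step 2: a stage that lasts many batches.** Let $P=J=\lfloor n/2\rfloor$ and $s^*=1/3$. For an integer $R_0\le\epsilon^{-2/3}$ chosen below, put $H=10^5R_0$, and take $N,\rho,U,u$ as in Lemma 6. Let $\mathbb F$ be the unitary Fourier matrix. Condition $U$ on
$$H/2\le\|u\|_2^2\le3H/2,\qquad\|\mathbb FU\|_\infty\le2\sqrt{\log N/N}.$$
Each squared modulus of an entry of $\mathbb FU$ is $\mathrm{Beta}(1,N-1)$, so this event has probability at least $0.9$.

Let $M$ be a large power of $Q$, and set
$$\Lambda=\sqrt{3NH},\qquad\Gamma=30\sqrt{\log M},\qquad t=3\sqrt{H\log M},\qquad\vartheta=20\sqrt{\log M/H}.$$
The columns are the source, with mass $s$, and the pairs $(l,\omega)\in[N]\times\{\pm1,\pm\mathrm i\}$. A strategy $x$ encodes the vector
$$\xi=\Lambda\sum_{l,\omega} x(l,\omega)\,\omega e_l\in\mathbb C^N\cong\mathbb R^{2N}.$$
There are two kinds of rows.

- *Equation rows*, indexed by $(l,\omega)$, pay $\frac{\sqrt N}{\Gamma\Lambda}\mathrm{Re}\big(\bar\omega\,[\mathbb F((I-\rho U)\xi-se_1)]_l\big)$.
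- *Exit rows* form $N$ groups of $M$ rows. Let $\mathcal A=\{j_1,\dots,j_N\}$ contain one uniformly random row from each group. Let $G=\Xi+\vartheta\mathbf 1_{\mathcal A}u^\top$, with $\Xi$ a real standard Gaussian matrix. Row $j$ pays $((G\xi)_j-ts)/(\Gamma\Lambda)$.

The link is $\beta_j=((Gu)_j-t)/(\Gamma\Lambda)$ for $j\in\mathcal A$, clipped to $[0,1]$. It is zero elsewhere.

Let $\bar g$ be the mean of the rows of $G$ in $\mathcal A$. By Gaussian tail bounds, with probability $1-o(1)$ every stage satisfies
$$\|\Xi\|_\infty\le3\sqrt{\log M},\qquad\|\Xi u\|_\infty\le t,\qquad\|\bar g\|_2\le30\sqrt{\log M}.$$
On this event all entries of $S$ lie in $[-1,1]$. Also, $(Gu)_j-t$ lies between $4\sqrt{H\log M}$ and $30\sqrt{H\log M}$ for $j\in\mathcal A$, so no clipping occurs.

**Step 3: bounding the gap.** Take $s_p=1/3$ and $\xi_p=u_p/3$ in every stage. Encoding $\xi_p$ needs mass at most $\sqrt{2N}\|u_p\|_2/(3\Lambda)\le1/3$. The equation rows and the rows in $\mathcal A$ pay zero, and the other exit rows pay at most zero. So (7) applies.

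Now take any profile. The equation rows of stage $p$ give $\|(I-\rho U)\xi-s_pe_1\|_2\le\sqrt2\,\Gamma\Lambda v_p$. As $1-\rho\ge1/(2H)$,
$$\|\xi-s_pu\|_2\le3H\Gamma\Lambda v_p .$$
Let $\bar\beta=\langle\bar g,u\rangle-t\ge4\sqrt{H\log M}$. Averaging the rows in $\mathcal A$ gives
$$\langle\bar g,\xi\rangle-ts_p-\bar\beta s_{p+1}\le\Gamma\Lambda v_p .$$
Combining the last two displays,
$$\bar\beta(s_p-s_{p+1})\le\Gamma\Lambda v_p(1+3H\|\bar g\|_2),\qquad\text{so}\qquad s_p-s_{p+1}\le O(\Gamma H\sqrt N)\,v_p .$$
Sum over $p$ and use $1/3-s_1\le v_1$. If $s_{J+1}\le1/Q$, then (7) gives
$$\texttt{NE-Gap}\ge\Omega\Big(\frac1{\Gamma PH^{3/2}\sqrt k}\Big).\tag{8}$$

**Step 4: the stage is $R_0$-opaque.** A right query to $C$ is answered from $U\xi$ and $G\xi$, where $\xi$ is the vector it encodes. A left query is answered from one left query to $U$ and one to $G$. Let $W_r$ be the real span of the vectors $\xi$ in batches $1,\dots,r$. Close at the first $r$ with $\|P_{W_r}u\|_2^2>H/800$, or at $R_0$ if this comes first. Below, transcripts contain only the answers given before closing.

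Apply Lemma 5 to $G$. Orthonormal right queries $q$ receive $\vartheta\langle u,q\rangle\mathbf 1_{\mathcal A}+g$. Orthonormal left queries $y$ receive $\vartheta\langle y,\mathbf 1_{\mathcal A}\rangle u+g$. Call this law $\mathbb P$. Let $\mathbb P'$ drop the signal from the left answers, and let $\mathbb P_0$ drop it from both sides.

Work under $\mathbb P'$, and condition on $U$ and on all planted rows except $j_l$. Compare with the law that also drops the signal in row $j_l$. Under that law the transcript is independent of $j_l$. The likelihood ratio for $j_l=j$ is
$$L_j=\exp\sum_q\big(\alpha_qg_q(j)-\alpha_q^2/2\big),\qquad\alpha_q=\vartheta\langle u,q\rangle .$$
The $\alpha_q$ are predictable, and the closing rule gives $\sum_q\alpha_q^2\le\frac12\log M$. Hence $\mathbb EL_j^2\le\sqrt M$, while $\mathbb EL_jL_{j'}=1$ for $j\ne j'$. This has two consequences.

First, averaging over $j$ gives a chi-square divergence of at most $M^{-1/2}$. Removing the planted rows one at a time in this way, the laws of $U$ and the transcript under $\mathbb P'$ and $\mathbb P_0$ are within $NM^{-1/4}$ in total variation.

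Second, any $y$ computed from the transcript, with $\|y\|_2\le1$, satisfies
$$\mathbb E'\,y(j_l)^2\le\frac1M\,\mathbb E\max_jL_j\le\frac1M\Big(\sum_j\mathbb EL_j^2\Big)^{1/2}\le M^{-1/4}.\tag{9}$$

By (9) and the chain rule, jointly with $U$ and $\mathcal A$,
$$\mathsf{KL}(\mathbb P'\|\mathbb P)\le\tfrac12\vartheta^2\cdot\tfrac{3H}2\cdot kR_0N^2M^{-1/4}.$$
For $M$ a large enough power of $Q$, this is smaller than any prescribed inverse power of $Q$. Since $\langle y,\beta\rangle^2\le N\sum_ly(j_l)^2\le N$, Pinsker's inequality and (9) give the second condition in (6).

Under $\mathbb P_0$ the algorithm learns only from queries to $U$, and $W_r$ lies in the span of its right queries. Lemma 6 and Markov's inequality give
$$\mathbb P_0(\varsigma<R_0)\le\frac{2R_0/0.9}{H/800}\le0.02 .$$
Transferring this to $\mathbb P$ gives the first condition in (6).

**Step 5: combining the bounds.** Take the largest $R_0$ for which the right side of (8) exceeds $5\epsilon$. It has order $(\Gamma P\epsilon\sqrt k)^{-2/3}$. If $R_0\ge1$, Lemma 7 shows that the algorithm needs more than
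$$PR_0/2=\Omega\big((n/k)^{1/3}\epsilon^{-2/3}\log^{-1/3}Q\big)$$
batches. If no $R_0\ge1$ qualifies, this expression is $O(n)=O(\sqrt{n/\epsilon})$, and Step 1 covers it.

In both constructions, with probability at least $3/4-o(1)$ the game is valid and the algorithm fails. So it fails with probability greater than $1/2$ on some fixed valid game. Lemma 1 converts the bound to rounds. ∎

## C Proof of auxiliary lemmas

### C.1 Proof of Lemma 1

Under lossless delays, play the $k$ queries in turn and wait $\gamma$ rounds. Under lossy delays, hold the query for $k$ rounds. The last feedback received then refers to it.

Conversely, split time into blocks of $k$ rounds. Under constant delay, play in a block depends only on feedback from earlier blocks. For lossy delays, return $A_i\pi^{(k\lfloor t/k\rfloor)}$ in round $t$, so that each block answers one query. ∎

### C.2 Proof of Lemma 2

(a) Write the equation as $x=v+\theta Be^x$. Any solution of $x=s(v+\theta Be^x)$ with $s\in[0,1]$ satisfies $\langle e^x,x-sv\rangle\le0$. This bounds $e^x$, and hence $x$, uniformly in $s$. Schaefer's fixed point theorem gives existence. Two solutions $w,w'$ satisfy $\mathsf J(w,w')=\theta\langle w-w',B(w-w')\rangle\le0$, so they coincide.

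(b) Let $w=\mathrm{prox}_\theta(c)$, and let $i$ maximize $\mathsf m_i(w)$. If $\mathsf m_i>2$, then $F(w)_a\le32-16\mathsf m_i<0$ on $S_i$. This forces $\mathsf m_i(w)\le\mathsf m_i(c)\le2$, a contradiction.

Next suppose $\lambda_i(w)>21$ for some $i$. Then $\mathsf m_i>1$, so $F(w)_a\le20-\lambda_i<-1$ on $S_i$. Hence $1<\mathsf m_i\le2e^{-\theta}$. This is impossible for $\theta\ge1$. In general it gives $\lambda_i\le21e^\theta\le42$.

(c) At $u$ we have $\mathsf m_i-1=\tau\log\lambda_i\le\tau\log21$. The equation $\tau\log(|S_i|u(a))=F(u)_a$ gives
$$\lambda_i\ge2-20\tau\log21-\tau\log(2m)\ge1 .$$
So $1\le\mathsf m_i\le1+\tau\log21$.

Let $\pi$ be the normalization of $u$. Then $\pi_i$ is the softmax of $(Ao+\bar Au)_i/\tau$, so it is a $\tau\log m$-best response to that vector. The vector is within $4\tau\log21$ of $(Ao+\bar A\pi)_i$, which equals $A_i\pi$ up to an additive constant. The gap of $\pi$ is therefore at most $\tau(\log m+25)$. Replacing $u$ by $z$ moves each strategy by at most $2\tau$ in $\ell_1$, which adds at most $6\tau$. ∎

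### C.3 Proof of Lemma 3

Write $x^\star=\log w^\star$ and $M=\theta B=M_1+M_0$, where $M_1=\theta\bar A$. Split the exponential as
$$\phi_1(x)=\min\{e^x,4c\},\qquad\phi_2(x)=(e^x-4c)_+ .$$
The first part will be sampled. The second will be computed in full, while ignoring its interaction with itself through $M_1$. Throughout, $C$ denotes an absolute constant.

**The procedure.** A state is a pair $(x,y)$. Start from $x=y=\log c$ and run $L=\Theta(\ell)$ epochs, with
$$\beta=\frac1{1300L},\qquad\alpha=\frac\beta{C_1\eta^2},\qquad K=\Big\lceil\frac1{\alpha\beta}\Big\rceil .$$
Here $C_1$ is a large constant, and $c_1$ is small enough that $\delta\le\beta/(C_1\eta)$.

An epoch starting at $(x^0,y^0)$ queries $Mz$ for $z=\phi_1(x^0)+\phi_2(y^0)$. For $s=0,\dots,K-1$ it takes a fresh sample and sets
$$p^s=\sum_i\sum_{a\text{ sampled in block }i}\frac{1+|c_i|}{c(a)}\big[\phi_1(x^s)-\phi_1(x^0)\big](a)\,e_a,\qquad r^s=\phi_2(y^s)-\phi_2(y^0),$$
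$$(1+\alpha)x^{s+1}=x^s+\alpha\big(v+M(z+p^s)+Mr^s\big),$$
$$(1+\alpha)y^{s+1}=y^s+\alpha\big(v+M(z+p^s)+M_0r^s\big).$$
It passes on the state at a uniformly random index in $\{1,\dots,K\}$.

The vector $y^s$ is computable from the sampled columns. The vector $x^s$ has the form (known) $+\,M_1\bar r^s$, with $\bar r^s$ known. At a sampled coordinate, skew-symmetry gives $(M_1\bar r^s)(a)=-\langle M_1e_a,\bar r^s\rangle$, which is known. One query recovers the selected $x^s$ in full. So an epoch costs two queries.

**Step 1: error measures.** For $j=1,2$ let
$$\Phi_j(x)=\sum_a\int_{x^\star(a)}^{x(a)}\big(\phi_{j,a}(\xi)-\phi_{j,a}(x^\star(a))\big)\,d\xi ,$$
where $\phi_{j,a}$ is the scalar map in coordinate $a$. These functions are convex and nonnegative, and $\Phi_1(x)+\Phi_2(x)=\mathsf{KL}(w^\star\|e^x)$. For a state, put $f_1=\nabla\Phi_1(x)$, $f_2=\nabla\Phi_2(y)$ and
$$\mathcal L=\Phi_1(x)+\Phi_2(y),\qquad\mathcal D=\langle f_1,x-x^\star\rangle+\langle f_2,y-x^\star\rangle\ge\mathcal L,\qquad\mathcal E=\mathcal L+\|f_2\|_1^2/\delta .$$
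Assume $\mathsf{KL}(w^\star\|c)\le\delta$. Then the set $\mathcal H=\{a:w^\star(a)>2c(a)\}$ has $w^\star$-mass at most $6\delta$, so the initial state has $\mathcal E\le37\delta$. We need three estimates.

*(i) $\sum_af_1(a)^2/c(a)\le8\mathcal L$.* This holds because $\phi_{1,a}$ is nondecreasing and $4c(a)$-Lipschitz.

*(ii) $\|f_2\|_1\le\sqrt{12\delta\mathcal D}+2\mathcal D$.* Coordinates with $|y(a)-x^\star(a)|\ge\log2$ contribute at most $2\mathcal D$. Any other coordinate with $f_2(a)\ne0$ lies in $\mathcal H$ and satisfies $f_2(a)^2\le2w^\star(a)f_2(a)(y(a)-x^\star(a))$. Cauchy–Schwarz bounds their contribution.

*(iii) If $\mathcal L\le1$, each block of $\phi_2(y)$ has mass $O(1)$.* For each $a$, either $e^{y(a)}\le e^2\max\{w^\star(a),4c(a)\}$, or the last unit interval of integration contributes at least $e^{y(a)}/5$ to $\Phi_2(y)$.

**Step 2: one stochastic step.** Consider an epoch whose initial state has $\mathcal E\le37\delta$. From now on $\mathcal E,\bar f_1,\bar f_2$ denote initial values. Then $z-w^\star=\bar f_1+\bar f_2$ and $\|\bar f_2\|_1\le\sqrt{\delta\mathcal E}\le7\delta$. At step $s$ we have $\mathbb Ep^s=f_1-\bar f_1$ and $r^s=f_2-\bar f_2$. The updates become
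$$x^{s+1}+\alpha(x^{s+1}-x^\star)=x^s+h_1,\qquad y^{s+1}+\alpha(y^{s+1}-x^\star)=y^s+h_2,$$
where $h_1=\alpha M(\bar f_1+p^s+f_2)$ and $h_2=h_1-\alpha M_1(f_2-\bar f_2)$. By convexity,
$$\mathcal L_{s+1}+\alpha\mathcal D_{s+1}\le\Phi_1(x^s+h_1)+\Phi_2(y^s+h_2).$$

Suppose $\mathcal L_s\le1$. By (iii), all blocks of $\bar f_1,p^s,f_2,\bar f_2$ have $\ell_1$ norm $O(1)$, so $\|h_j\|_\infty\le C\alpha\eta\le1$. The derivative of $\phi_1$ is at most $4c$. Within distance one of $y^s$, the derivative of $\phi_2$ is at most $e(4c+\phi_2(y^s))$. So the right side above is at most
$$\mathcal L_s+\langle f_1,h_1\rangle+\langle f_2,h_2\rangle+C\sum_i\big(\|h_{1,i}\|_\infty^2+\|h_{2,i}\|_\infty^2\big).$$

For the first-order terms, skew-symmetry of $M_1$ gives the conditional expectation
$$\alpha\langle f_1+f_2,M(f_1+f_2)\rangle+\alpha\langle f_2,M_1\bar f_2\rangle\le4\alpha\eta\|f_2\|_1\|\bar f_2\|_1\le C\alpha\eta\delta(\mathcal D_s+\mathcal E),$$
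where the last inequality uses (ii).

For the second-order terms, the block row and column sums of $B$ give $\sum_i\|(Mq)_i\|_\infty^2\le C\eta^2\sum_i\|q_i\|_1^2$, and likewise for $M_1$. By (i),
$$\sum_i\big(\mathbb E\|p_i^s\|_1^2+\|\bar f_{1,i}\|_1^2\big)\le C(\mathcal L_s+\mathcal E).$$
By (ii) and (iii),
$$\sum_i\|f_{2,i}\|_1^2\le\min\{\|f_2\|_1^2,\,C\|f_2\|_1\}\le C\mathcal D_s .$$
So these terms contribute at most $C\alpha^2\eta^2(\mathcal D_s+\mathcal E)$. With $C_1$ large,
$$\mathbb E_s[\mathcal L_{s+1}+\alpha\mathcal D_{s+1}]\le\mathcal L_s+\alpha\beta(\mathcal D_s+\mathcal E).\tag{10}$$
At $s=0$ we have $f_j=\bar f_j$ and $p^0=0$, so (10) holds without the term $\mathcal D_0$.

**Step 3: one epoch.** Let $\nu$ be the first $s$ with $\mathcal L_s>1$, or $K$ if there is none earlier. Summing (10) up to $\nu$ gives
$$\mathbb E\mathcal L_\nu+\frac\alpha2\,\mathbb E\sum_{s=1}^\nu\mathcal D_s\le3\mathcal E .$$
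Hence $\Pr(\nu<K)\le111\delta\le\beta$. At the random output index $S$, we get $\mathbb E[\mathcal D_S\mathbf 1_{S\le\nu}]\le6\beta\mathcal E$. So, except with probability $601\beta$, we have $\mathcal D_S\le\mathcal E/100\le\delta$. By (ii), the new value of $\mathcal E$ is then at most $31\mathcal D_S\le\mathcal E/2$.

With probability at least $1/2$, all $L$ epochs halve $\mathcal E$. By (i), the final $z=\phi_1(x)+\phi_2(y)$ then satisfies $\|z-w^\star\|_1\le C\sqrt n\,2^{-L/2}$.

**Step 4: verification.** Query $\hat x=v+Mz$. Return it if the residual $\hat x-v-Me^{\hat x}$ has $\ell_\infty$ norm at most $\varrho=\zeta/(C_2n\eta)$, for a large constant $C_2$. For $L=\Theta(\ell)$ large enough, this test passes on the event of Step 3.

Conversely, suppose the test passes. Then $\mathsf J(e^{\hat x},w^\star)\le\varrho\|e^{\hat x}-w^\star\|_1$, because $q^\top Mq\le0$. By (1), $\|e^{\hat x}-w^\star\|_1\le4\varrho|w^\star|$. Therefore $\|\hat x-x^\star\|_\infty\le\varrho+Cn\eta\varrho\le\zeta$.

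The procedure uses $LK=O(\eta^2\ell^3)$ samples. ∎

### C.4 Proof of Lemma 4

Halve $I$ repeatedly to get $I=I_0\supset I_1\supset\dots$, ending at a maximizer after at most $\lceil\log_2|I|\rceil$ steps. Let $I_l'=I_l\setminus I_{l+1}$, so that $|I_l'|\le2|I_{l+1}|$. By Jensen's inequality, the squared difference between the means of $f$ over $I_l$ and $I_{l+1}$ is at most
$$\frac2{|I_l|^2}\sum_{s\in I_l',\,t\in I_{l+1}}(f_s-f_t)^2 .$$
These pairs satisfy $|t-s|(|t-s|+1)\le|I_l|^2$, and no pair occurs for two values of $l$. Telescoping and Cauchy–Schwarz give the claim. ∎

### C.5 Proof of Lemma 5

Let $V$ and $W$ be the spans of the previous right and left queries. Given $S$ and the history, $P_W^\perp ZP_V^\perp$ is still a standard Gaussian matrix on these complements, by induction and rotation invariance. For a new unit vector $q\perp V$, the component $P_W(S+\sigma Z)q$ is already known. The remaining component has the law of $P_W^\perp(Sq+\sigma g)$. Left queries are symmetric. The orthonormalization within a batch depends only on the queries, so batches are preserved. ∎

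### C.6 Proof of Lemma 6

**Step 1: an unqueried unitary.** Let $W$ be Haar in dimension $D\ge2$, let $a$ be a fixed unit vector, and let $v=(I-\rho W)^{-1}a$. By invariance of $W$ under phases, $\mathbb Ev=a$, and distinct terms $W^ja$ are uncorrelated.

The covariance of $W^ja$ commutes with all unitaries fixing $a$. Its eigenvalue on $a^\perp$ is at most $1/(D-1)$. Its eigenvalue on $a$ is
$$\frac{\mathbb E|\mathrm{tr}\,W^j|^2+D}{D(D+1)}\le\frac2D,$$
because $\mathbb E|\mathrm{tr}\,W^j|^2=\min\{j,D\}$ for $j\ge1$ (Diaconis and Evans, 2001). So for any projection $P$ of rank at most $k$,
$$\mathbb E\|P(v-a)\|_2^2\le2kH\rho^2/D.\tag{11}$$

In particular, $\mathbb E|u(1)-1|^2\le1/200$. The equation $u-e_1=\rho Uu$ gives $\|u\|_2^2/H=2\,\mathrm{Re}\,u(1)-1$. Chebyshev's inequality proves the first claim.

**Step 2: the posterior.** Enlarge $V$ to include $U^*y$ for each left query $y$. At any time, $\bar U=UP_V$ is known. Given the history, $U'=U-\bar U$ is a Haar isometry from $V^\perp$ onto $(UV)^\perp$. These spaces have dimension $D\ge N/2$.

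Let $\bar u=(I-\rho\bar U)^{-1}e_1$ and $a=P_V^\perp\bar u$. Averaging over the phase of $U'$ shows that $\bar u$ is the conditional mean of $u$. Taking norms in $\bar u-e_1=\rho\bar U\bar u$ gives $\|a\|_2^2\le2\,\mathrm{Re}\,\bar u(1)-1$. As $\mathbb Eu=e_1$, we get $\mathbb E\|a\|_2^2\le1$.

The vector $v=P_V^\perp u$ satisfies
$$v=(I-\rho SU')^{-1}a,\qquad S=P_V^\perp(I-\rho\bar U)^{-1}\big|_{(UV)^\perp}.$$
The map $S$ is a contraction. Indeed, if $x=y+\rho\bar Ux$ with $y\perp UV$, then $\|x\|_2^2=\|y\|_2^2+\rho^2\|P_Vx\|_2^2$, so $\|P_V^\perp x\|_2\le\|y\|_2$.

**Step 3: one batch.** Process the right queries first and the left queries second. Right queries increase $\|P_Vu\|_2^2$ by $\|Pv\|_2^2$. Left queries increase it by $\|P'U'v\|_2^2$. Here $P$ and $P'$ are known projections of rank at most $k$.

Regard the singular values of $S$ as complex variables in the closed unit disc. The conditional expectation of either increment is subharmonic in each variable. By the maximum principle, it is bounded by its value at some isometry $S$.

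For an isometry, $SU'$ is Haar on $V^\perp$, and $U'v=S^{-1}(v-a)/\rho$. By (11), the two conditional expectations are at most $(1+2kH/D)\|a\|_2^2$ and $(2kH/D)\|a\|_2^2$, each with its own current $a$. Since $2kH/D\le1/100$ and $\mathbb E\|a\|_2^2\le1$, each batch increases $\mathbb E\|P_Vu\|_2^2$ by at most $2$. ∎
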